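\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\fl}{\mathsf{f}}
\newcommand{\Simp}{\mathbf{\Delta}}
\newcommand{\SLR}{\textsf{SLR}}
\newcommand{\ANN}{\textsf{ANN}}
\newcommand{\mypar}[1]{\par\medskip\noindent\textbf{#1}}

\title{Approximate Sparse Linear Regression via an Empty Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Convex sparse linear regression asks to preprocess $n$ points in
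  $\R^d$ so that, given a query point, one can find $k$ of them whose
  convex hull is nearest to it. Har-Peled, Indyk and Mahabadi reduced
  the $(1+\eps)$-approximate version to $O(n^{k-1}\log^k n)$
  approximate nearest-neighbor queries, using a randomized search
  over the unknown optimal distance. We give a short, self-contained
  proof of their theorem with no such search. The largest open ball
  around the query that avoids all simplices on $k-1$ input points
  determines, in closed form, the only value that has to be tried.
  The resulting reduction is deterministic, needs no general position,
  and saves a factor of $\log n$ in both space and query time. The
  linear and affine variants are proved along the way.
\end{abstract}

\section{Introduction}

In \emph{Sparse Linear Regression} (\SLR) one approximates a vector
$q\in\R^d$ by a combination of a few columns of a matrix
$M\in\R^{d\times n}$. That is, one minimizes $\norm{q-M\tau}_2$ over
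the vectors $\tau$ with at most $k$ non-zero entries. \emph{Affine}
\SLR\ adds the constraint $\sum_i\tau_i=1$, and \emph{Convex} \SLR\
further requires $\tau\ge0$. Since \SLR\ is NP-hard for unbounded $k$
\cite{Nat95}, we take $k$ to be a constant. We consider the online
setting, where $M$ is preprocessed and $q$ arrives later.

Har-Peled, Indyk and Mahabadi \cite{HIM18} showed that all three
variants can be approximated within a factor $1+\eps$ by roughly
$n^{k-1}$ approximate nearest-neighbor (\ANN) queries, whereas
exhaustive search inspects $\binom nk$ supports. The convex variant is
the difficult one, and our purpose is to give it a simple proof.

\mypar{Geometric interpretation.}
Let $P$ be the set of columns of $M$. The three variants ask for $k$
points of $P$ whose linear span, affine hull or convex hull,
respectively, is nearest to $q$. These are the subspaces, flats and
simplices \emph{induced} by $P$.

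\begin{table}[t]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{|l|c|c|l|}
    \hline
    & Space & Query & See\\
    \hline\hline
    \SLR, Affine \SLR & $n^{k-1}S$ & $n^{k-1}T_Q$
      & \cite[Section 3]{HIM18}; Theorem~\ref{thm:flat}\\
    \hline
    Convex \SLR & $n^{k-1}S\log^{k}n$ & $n^{k-1}T_Q\log^{k}n$
      & \cite[Section 4]{HIM18}\\
    Convex \SLR, $k=2$ & $nS\log n$ & $nT_Q\,\eps^{-2}\log n$
      & \cite[Section 7]{HIM18}\\
    \hline
    Convex \SLR & $n^{k-1}S\log^{k-1}n$ & $n^{k-1}T_Q\log^{k-1}n$
      & Theorem~\ref{thm:simplex}\\
    \hline
  \end{tabular}
  \caption{Bounds for $(1+\eps)$-approximation, up to constant
    factors. An \ANN\ structure on $n$ points has space and
    preprocessing time $S=S(n,\eps)$ and query time $T_Q=T_Q(n,\eps)$.}
  \label{tab:results}
\end{table}

\subsection{Our results}

We reprove the three data-structure theorems of \cite{HIM18}, for every
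dimension $d$ and every $\eps>0$, with the \ANN\ structure as a black
box; see Table~\ref{tab:results}. For Convex \SLR\ the new proof saves
a logarithmic factor. At $k=2$ it also replaces the separate
construction for segments in \cite{HIM18}, and removes the factor
$\eps^{-2}$ from its query time. The lower bounds and the offline
algorithm of that paper are independent results that we do not revisit.

\subsection{Related work}

The framework is that of \cite{HIM18}. From there we take the
enumeration of bases of $k-1$ points, the \ANN\ search among directions
orthogonal to a base, the exhaustive treatment of lower-dimensional
simplices, and the use of a range tree to select the simplices that
contain a test point. Our test point is, in effect, their point
$q_G(\ell)$ for one particular value of $\ell$, and
Lemma~\ref{lem:turn} is a variant of their lemma on uniform stars. What
is new is the choice of this value, and the argument that it alone
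suffices.

Cardinal and Ooms \cite{CO20} solve the offline convex problem, for
constant $d$ and $\eps$, in randomized time $O(n^{k-1}\log^d n)$. They
use a polyhedral approximation of the ball, randomized binary search
and range counting, and they too treat lower-dimensional simplices
separately. Their bound is exponential in $d$, so it does not give the
theorem considered here. Adding range restrictions to a search
structure (Lemma~\ref{lem:range}) is a standard technique due to
Bentley \cite{Ben79}.

\subsection{Our techniques and sketch of the algorithm}

\mypar{The difficulty.}
Take $k=2$, and fix one endpoint $b$ of the segment. One \ANN\ query
among the directions from $b$ finds a point $p$ whose ray passes close
to $q$. However, the segment $bp$ may end long before it gets there. So
short segments must be discarded, and the length needed appears to
depend on the unknown optimal distance.

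\mypar{The empty ball.}
Let $\rho$ be the distance from $q$ to the nearest input point. The open
ball of radius $\rho$ around $q$ contains no endpoint, so \emph{a
segment that enters the ball crosses it completely}. We may assume that
the optimum is below $\rho/(1+\eps)$, as otherwise the nearest point is
a good answer. Now keep the segments of length at least
\[
  s=\sqrt{\norm{q-b}^2-\rho^2/(1+\eps)^2},
\]
which is the length of a tangent from $b$ to the concentric ball of
radius $\rho/(1+\eps)$. At distance $s$ from $b$, the optimal segment is
inside this smaller ball, so it is kept. At the same distance, the
segment returned by the \ANN\ query is then inside the empty ball, so it
too is long enough. The same argument works for every $k$, with $\rho$
the distance to the nearest simplex on $k-1$ points.

\mypar{What is no longer needed.}
The proof in \cite{HIM18} moves all simplices to a canonical space,
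proves monotonicity along orbits there, and characterizes the feasible
simplices for a base whose prism contains the query. It then samples
critical values by a second kind of range query, runs a randomized
binary search over them, and bounds the damage when an approximate
answer sends the search the wrong way. None of these steps appears
below. They are replaced by Lemma~\ref{lem:ball} and the Pythagorean
theorem.

\section{Preliminaries}

\subsection{Notations}

Throughout, $P\subseteq\R^d$ is a set of $n$ points, $q$ is the query,
$c=1+\eps>1$, and $k$ is a constant with
$2\le k\le n$.\footnote{For $k=1$, the affine and convex problems are
  the \ANN\ problem itself, and the linear one is
  Lemma~\ref{lem:bouquet} with $B=\{0\}$.}
We work in the real RAM. For a finite set $A$, let $\fl_A$ be its affine
hull and $\triangle_A$ its convex hull. We write $\dist(q,\cdot)$ for
the Euclidean distance from $q$ to a set, or to the nearest member of a
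family of sets. Inequalities between vectors are coordinatewise.

If $A$ has constant size, the points of $\fl_A$ and $\triangle_A$
nearest to $q$ can be computed in $O(d)$ time. For the latter, project
$q$ onto the affine hull of each affinely independent subset of $A$, and
keep the nearest projection whose barycentric coordinates are
non-negative.

\begin{assumption}
  \label{asm:ann}
  We are given an \ANN\ structure that stores $n$ points of $\R^d$
  (repetitions allowed) and, for any query, returns a stored point
  whose distance is at most $c$ times the minimum. Its space and
  preprocessing time are at most $S(n,\eps)\ge dn$, and its query time
  is at most $T_Q(n,\eps)\ge d$. Both bounds are non-decreasing in $n$.
  For convenience we also take $S(a,\eps)+S(b,\eps)\le S(a+b,\eps)$;
  Remark~\ref{rem:box} removes this condition.
\end{assumption}

\begin{definition}
  A \emph{base} is a non-empty affinely independent set $B$. With $B$
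  fixed, let $\bar x$ be the orthogonal projection of a point $x$ onto
  $\fl_B$. The \emph{height} of $x$ is $h(x)=\norm{x-\bar x}$, and if
  $x\notin\fl_B$ its \emph{direction} is $u(x)=(x-\bar x)/h(x)$. Let
  $P_B=P\setminus\fl_B$.
\end{definition}

For $p\in P_B$, the flat $\fl_{B\cup\{p\}}$ extends $\fl_B$ by the
orthogonal direction $u(p)$. Hence the projection of $q$ onto it lies on
the line
\begin{equation}
  \label{eq:line}
  x_p(t)=\bar q+t\,u(p),\qquad t\in\R,
\end{equation}
namely at $t=\langle q-\bar q,u(p)\rangle$. This line is contained in
$\fl_{B\cup\{p\}}$.

\subsection{Problems}

Let $\mathcal L_j(P)$, $\mathcal F_j(P)$ and $\Simp_j(P)$ be the
families of linear spans, affine hulls and convex hulls of the
$j$-element subsets of $P$. Approximate \SLR, Affine \SLR\ and Convex
\SLR\ ask for a member $X$ of $\mathcal G=\mathcal L_k(P)$,
$\mathcal F_k(P)$ or $\Simp_k(P)$, respectively, with
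$\dist(q,X)\le c\,\dist(q,\mathcal G)$. We call $X$ a
\emph{$(1+\eps)$-\ANN\ of $q$ in $\mathcal G$}. An answer defined by
$k-1$ points is padded with an arbitrary further point of $P$, which
cannot increase its distance.

\section{Approximating the nearest induced flats and subspaces}

\subsection{Directions and distances}

A nearly best direction is nearly best at every distance from the base.

\begin{lemma}
  \label{lem:turn}
  Let $B$ be a base with $q\notin\fl_B$, and let $w,w^*$ be unit
  vectors such that $\norm{u(q)-w}\le c\norm{u(q)-w^*}$. Then, for every
  $t\ge0$,
  \[
    \norm{q-(\bar q+tw)}\le c\norm{q-(\bar q+tw^*)}.
  \]
\end{lemma}
\begin{proof}
  Put $h=h(q)$. For every unit vector $v$,
  \[
    \norm{q-(\bar q+tv)}^2=\norm{h\,u(q)-tv}^2
    =(h-t)^2+ht\norm{u(q)-v}^2 .
  \]
  Both terms are non-negative. Passing from $v=w^*$ to $v=w$ leaves the
  first unchanged and multiplies the second by at most $c^2$.
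\end{proof}

\subsection{Approximating the nearest flat through a base}

\mypar{Preprocessing.}
Given a base $B$ with $P_B\neq\emptyset$, store the directions $u(p)$,
for $p\in P_B$, in an \ANN\ structure.

\mypar{Answering a query.}
If $q\in\fl_B$, return $\fl_{B\cup\{p\}}$ for any $p\in P_B$. Otherwise
query the structure with $u(q)$ and with $-u(q)$, and return the nearer
of the two flats $\fl_{B\cup\{p\}}$ so obtained.

\begin{lemma}
  \label{lem:bouquet}
  The returned flat is a $(1+\eps)$-\ANN\ of $q$ in
  $\{\fl_{B\cup\{p\}}\mid p\in P_B\}$.
\end{lemma}
\begin{proof}
  The case $q\in\fl_B$ is clear. Otherwise, by \eqref{eq:line}, the
  nearest point on these flats is $\bar q+t\sigma u(p^*)$ for some
  $p^*\in P_B$, $t\ge0$ and $\sigma\in\{1,-1\}$. Let $p$ be the answer
  to the query $\sigma u(q)$, and apply Lemma~\ref{lem:turn} with
  $w=\sigma u(p)$ and $w^*=\sigma u(p^*)$.
\end{proof}

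\subsection{The result}

\begin{theorem}[\SLR\ and Affine \SLR]
  \label{thm:flat}
  A set $P$ of $n$ points in $\R^d$ can be preprocessed in
  $O(n^{k-1}S(n,\eps))$ time and space, so that a $(1+\eps)$-\ANN\ of
  any query in $\mathcal F_k(P)$, or in $\mathcal L_k(P)$, can be found
  in $O(n^{k-1}T_Q(n,\eps))$ time.
\end{theorem}
\begin{proof}
  A flat of $\mathcal F_k(P)$ either belongs to $\mathcal F_{k-1}(P)$,
  or equals $\fl_{B\cup\{p\}}$ for a base $B\subseteq P$ of size $k-1$
  and some $p\in P_B$. Scan the flats of the first kind, and apply
  Lemma~\ref{lem:bouquet} to every such base. For $\mathcal L_k(P)$,
  scan $\mathcal L_{k-1}(P)$, and use the bases formed by the origin
  and $k-1$ linearly independent points of $P$.
\end{proof}

\section{Approximating the nearest induced simplex}

From now on, all bases are subsets of $P$ of size $k-1$. Of the previous
section we use only Lemma~\ref{lem:turn}.

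\subsection{Simplices and the empty ball}

\begin{definition}
  Let $\rho=\dist(q,\Simp_{k-1}(P))$. The \emph{empty ball} is the open
  ball $D=\{x\mid\norm{q-x}<\rho\}$. It meets no member of
  $\Simp_{k-1}(P)$.
\end{definition}

\begin{lemma}
  \label{lem:ball}
  Let $A\subseteq P$ have $k$ points. If $\triangle_A$ meets $D$, then
  $A$ is affinely independent and $D\cap\fl_A\subseteq\triangle_A$.
\end{lemma}
\begin{proof}
  Let $U$ be the union of the convex hulls of the $(k-1)$-element
  subsets of $A$. It is disjoint from $D$. If $A$ were affinely
  dependent, Carath\'eodory's theorem would give $\triangle_A=U$, a
  contradiction. So $\triangle_A$ is a simplex, and $U$ is its boundary
  in $\fl_A$. The convex set $D\cap\fl_A$ meets this simplex and avoids
  its boundary, and therefore lies inside it.
\end{proof}

Next we test whether a simplex contains its point $x_p(s)$. Given a base
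$B=\{b_1,\dots,b_{k-1}\}$, let $\beta(x)\in\R^{k-1}$ be the barycentric
coordinates of $\bar x$. That is, $\bar x=\sum_i\beta_i(x)b_i$ and
$\sum_i\beta_i(x)=1$.

\begin{lemma}
  \label{lem:test}
  For $p\in P_B$ and $s>0$, we have $x_p(s)\in\triangle_{B\cup\{p\}}$ if
  and only if $\beta(p)/h(p)\le\beta(q)/s$.
\end{lemma}
\begin{proof}
  With $\lambda=s/h(p)>0$,
  \[
    x_p(s)=\bar q+\lambda(p-\bar p)
    =\lambda p+\sum_i\bigl(\beta_i(q)-\lambda\beta_i(p)\bigr)b_i .
  \]
  The coefficients sum to $1$, so they are the barycentric coordinates
  of $x_p(s)$ with respect to $B\cup\{p\}$. They are all non-negative
  exactly when $\lambda\beta(p)\le\beta(q)$.
\end{proof}

\subsection{Nearest neighbors with range restrictions}

In Lemma~\ref{lem:test}, the left side of the inequality does not depend
on the query, and the right side does not depend on $p$. A range tree
\cite{Ben79} can therefore enforce it.

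\begin{lemma}
  \label{lem:range}
  Let $m\ge0$ be a constant. Any $n$ points of $\R^d$, each with a key
  in $\R^m$, can be preprocessed in $O(S(n,\eps)\log^m n)$ time and
  space for the following queries. Given $v\in\R^d$ and a bound
  $z\in\R^m$, return a $(1+\eps)$-\ANN\ of $v$ among the points with key
  at most $z$, or report that there are none. A query takes
  $O(T_Q(n,\eps)\log^m n)$ time.
\end{lemma}
\begin{proof}
  The case $m=0$ is Assumption~\ref{asm:ann}. For $m\ge1$, build a
  balanced binary tree on the points, sorted by the last coordinate of
  their keys. At each node, store the structure for the first $m-1$
  coordinates on the points below that node. The nodes of one level hold
  disjoint sets, so the preprocessing cost grows by a factor
  $O(\log n)$. The points whose last key coordinate is at most $z_m$ are
  those below some $O(\log n)$ nodes. Query these nodes and return the
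  nearest answer.
\end{proof}

\subsection{Data structure and correctness}

\mypar{Preprocessing.}
For each base $B$, build the structure of Lemma~\ref{lem:range}, with
$m=k-1$, on the directions $u(p)$ for $p\in P_B$. The key of $u(p)$ is
$\beta(p)/h(p)$.

\mypar{Answering a query.}
\begin{enumerate}
  \item[(A)] Scan $\Simp_{k-1}(P)$ to compute $\rho$. Its nearest member
    is a candidate.
  \item[(B)] For each base $B$ with $h(q)>\rho/c$, let
    \[
      s=\sqrt{h(q)^2-\rho^2/c^2},
    \]
    and query the structure of $B$ once, with the point $u(q)$ and the
    bound $\beta(q)/s$. If it returns $u(p)$, then
    $\triangle_{B\cup\{p\}}$ is a candidate.
  \item[(C)] Return the candidate nearest to $q$.
\end{enumerate}

\begin{lemma}
  \label{lem:correct}
  Let $r=\dist(q,\Simp_k(P))$. Some candidate is within distance $cr$ of
  $q$.
\end{lemma}
\begin{proof}
  If $\rho\le cr$, the candidate of step (A) will do, so assume that
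  $r<\rho/c$. Let $\triangle_A$ be a nearest member of $\Simp_k(P)$. It
  meets $D$, so by Lemma~\ref{lem:ball} the set $A$ is affinely
  independent and
  \begin{equation}
    \label{eq:inside}
    D\cap\fl_A\subseteq\triangle_A .
  \end{equation}
  Pick any $p^*\in A$, and consider the base $B=A\setminus\{p^*\}$.

  \smallskip
  \emph{The base is queried.} By \eqref{eq:inside}, the set $D\cap\fl_B$
  is contained in $\triangle_A\cap\fl_B=\triangle_B$, which is disjoint
  from $D$. So $D\cap\fl_B$ is empty, and $h(q)\ge\rho>\rho/c$. Let
  $s>0$ be the value used for $B$ in step (B).

  \smallskip
  \emph{The point $p^*$ passes the test.} The projection of $q$ onto
  $\fl_A$ is at distance at most $r<\rho$ from $q$. By
  \eqref{eq:inside} it lies in $\triangle_A$, so its distance is exactly
  $r$. By \eqref{eq:line} it equals $x_{p^*}(t)$ for some $t$, and
  $t\ge0$ because $\triangle_A$ lies on the side of $\fl_B$ to which
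  $u(p^*)$ points. The Pythagorean theorem gives $t^2=h(q)^2-r^2>s^2$.
  Thus $0<s<t$, and
  \begin{equation}
    \label{eq:probe}
    \norm{q-x_{p^*}(s)}^2=r^2+(t-s)^2<r^2+t^2-s^2=h(q)^2-s^2=\rho^2/c^2 .
  \end{equation}
  Hence $x_{p^*}(s)\in D\cap\fl_A\subseteq\triangle_A$. By
  Lemma~\ref{lem:test}, the key of $u(p^*)$ is at most $\beta(q)/s$.

  \smallskip
  \emph{The answer is good.} The query therefore returns some $u(p)$
  with $\norm{u(q)-u(p)}\le c\norm{u(q)-u(p^*)}$, and
  $x_p(s)\in\triangle_{B\cup\{p\}}$ by Lemma~\ref{lem:test}. Applying
  Lemma~\ref{lem:turn} at $s$, using \eqref{eq:probe}, and then at $t$,
  we get
  \[
    \norm{q-x_p(s)}<\rho
    \qquad\text{and}\qquad
    \norm{q-x_p(t)}\le cr<\rho .
  \]
  By the first inequality, $\triangle_{B\cup\{p\}}$ meets $D$. By the
  second, $x_p(t)\in D\cap\fl_{B\cup\{p\}}$. So Lemma~\ref{lem:ball}
  shows that the candidate $\triangle_{B\cup\{p\}}$ contains $x_p(t)$,
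  which is within distance $cr$ of $q$.
\end{proof}

\mypar{Space and query time.}
There are $O(n^{k-1})$ bases. For each, the directions and keys take
$O(dn)$ time to compute, and one structure of Lemma~\ref{lem:range} is
built. A query spends $O(dn^{k-1})$ time on projections and distances,
and queries each structure at most once.

\subsection{The result}

Lemma~\ref{lem:correct} and this count prove the main theorem.

\begin{theorem}[Convex \SLR]
  \label{thm:simplex}
  Let $k\ge2$ be a constant and let $\eps>0$. Any set $P$ of $n$ points
  in $\R^d$ can be preprocessed in $O(n^{k-1}S(n,\eps)\log^{k-1}n)$ time
  and space, so that a $(1+\eps)$-\ANN\ of any query in $\Simp_k(P)$ can
  be found in $O(n^{k-1}T_Q(n,\eps)\log^{k-1}n)$ time.
\end{theorem}

\begin{remark}[Weaker black boxes]
  \label{rem:box}
  (i) Suppose that the \ANN\ structure is randomized and may return a
  stored point that is too far. The proof needs only one call to
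  succeed: the call, for the base $B$, on the set that contains
  $u(p^*)$. This call does not depend on any earlier answer, so the
  failure probability is at most that of a single \ANN\ query. The same
  holds for Theorem~\ref{thm:flat}.

  (ii) The bound $S$ need not be superadditive. Classify the \ANN\ sets
  of Lemma~\ref{lem:range} by the depths of the $m$ nodes that define
  them. There are $O(\log^m n)$ classes, each consisting of disjoint
  sets, and in our application all points and queries are unit vectors.
  Shift the $j$th set of a class, and every query to it, by $j(2c+3)$
  along the first axis. A query is then within distance $2$ of its own
  set and farther than $2c$ from all the others. So one \ANN\ structure
  on at most $n$ points serves the whole class.
\end{remark}

\end{document}
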